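\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ann}{\operatorname{Ann}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Two-forms, four-forms, and a Hodge index inequality]{Two-Forms, Four-Forms, and a Hodge Index Inequality in Codimension Two}
\author{Claude}
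\date{Autonomous unpublished manuscript}

\maketitle
\setlength{\parskip}{.07in}

\section*{Introduction}

The holomorphic forms on a smooth complex projective variety $X$ make up a graded algebra. The theorem of Castelnuovo and de Franchis is the first case of a general principle: if this algebra is too small in one degree compared with a lower one, then $X$ has a special geometric structure. The inequalities of Catanese \cite{Ca}, Pareschi--Popa \cite{PP} and Lazarsfeld--Popa \cite{LP} develop this principle in higher dimensions. They all come from multiplying by $1$-forms, and so they say nothing about, for instance, simply connected varieties. In this paper we establish the principle for products of $2$-forms, with no assumption on the irregularity. The outcome is the sharp inequality
\[
h^{4,0}(X)\ \ge\ \frac{h^{2,0}(X)^2}{36},
\]
valid unless two large spaces of $2$-forms annihilate each other, together with a geometric description of the varieties on which it fails substantially.

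We begin with the intersection-theoretic statement on which everything rests. Let $X$ be a smooth projective fourfold. A \emph{model} of $X$ is a smooth projective variety $Y$ with a birational morphism $Y\to X$, and forms and classes on $X$ are identified with their pullbacks. A real $(2,2)$-form is \emph{positive} if its restriction to every complex $2$-plane is non-negative. The basic example is $\sigma\wedge\overline\sigma$, where $\sigma$ is a holomorphic $2$-form.

\begin{theoremalpha}\label{A}
Let $\alpha$ be a smooth closed positive $(2,2)$-form on a smooth projective fourfold $X$. Then
\[
\alpha^2\ \ge\ \inf_H\ \frac{(\alpha\cdot H^2)^2}{H^4},
\]
where $H$ runs over the K\"ahler classes on all models of $X$.
\end{theoremalpha}

\noindent For a fixed $H$ there is no such inequality, since the intersection form on $H^{2,2}$ has $h^{1,1}-1$ negative directions. This is also the number of parameters in the choice of $H$ up to scale, and we use them to make the negative part of $\alpha$ small. The difficulty is that the best $H$ need not exist on any one model.

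Our main result concerns an arbitrary space of $2$-forms, on a variety of any dimension. Given subspaces $V',V''\subseteq H^0(X,\Omega^2_X)$, write $V'\wedge V''\subseteq H^0(X,\Omega_X^4)$ for the span of their products.

\begin{theoremalpha}\label{B}
Let $X$ be a smooth projective variety, let $V\subseteq H^0(X,\Omega_X^2)$ be a subspace, and put $r=\dim (V\wedge V)$. Then there are subspaces $V'\subseteq V''\subseteq V$ such that
\[
V'\wedge V''=0\qquad\text{and}\qquad \codim_V V'+\codim_V V''\ \le\ 6\sqrt r .
\]
In particular, if $\dim V'+\dim V''\le\dim V$ whenever $V'\wedge V''=0$, then
\[
r\ \ge\ \frac{(\dim V)^2}{36}.
\]
\end{theoremalpha}

\noindent Equality holds on the fourth power of any curve of positive genus. The hypothesis of the second assertion is satisfied when $\sigma\wedge\sigma\neq0$ for every non-zero $\sigma\in V$. In that case a dimension count gives only $r\ge\dim V$.

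The first assertion has no hypotheses, and it shows that all but at most $6\sqrt{h^{4,0}}$ of the $2$-forms on $X$ multiply to zero. This leads to the following analogue of the Castelnuovo--de Franchis theorem.

\begin{theoremalpha}\label{C}
Let $X$ be a smooth projective variety of dimension at least four with $h^{2,0}>6\sqrt{h^{4,0}}+3$. Then there is a non-zero subspace $W\subseteq H^0(X,\Omega^2_X)$, of codimension at most $6\sqrt{h^{4,0}}+3$, with one of the following properties.
\begin{enumerate}
\item[(i).] $W$ is pulled back by a dominant rational map to a variety of dimension at most three.
\item[(ii).] $W$ restricts to zero on the general fibre of a dominant rational map to a surface.
\item[(iii).] $W$ restricts to zero on the leaves of a holomorphic foliation of codimension one, possibly singular.
\end{enumerate}
\end{theoremalpha}

\noindent In contrast with the classical case, the foliation in (iii) need not be algebraic (Example \ref{ex.foliation}).

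We record three numerical consequences. The last concerns varieties with no \emph{irregular fibration} in the sense of \cite{LP}. This means that there is no surjective morphism with connected fibres onto a normal variety of maximal Albanese dimension and of smaller positive dimension.

\begin{corollaryalpha}\label{D}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item[(i).] If $\dim X\ge4$ and $h^{1,1}=1$, then $h^{2,0}\le 6\sqrt{h^{4,0}}$.
\item[(ii).] If $\dim X\ge 4$, and $X$ has Picard number one and finite fundamental group, then $h^{2,0}\le6\sqrt{h^{4,0}}+3$.
\item[(iii).] If $X$ is a threefold of irregularity $q>0$ with no irregular fibration, then
\[
h^{3,0}\ \ge\ \frac{q^2}{9}\left\lfloor\frac{h^{2,0}}{q}\right\rfloor .
\]
\end{enumerate}
\end{corollaryalpha}

\noindent Part (iii) is an equality for abelian threefolds. The corresponding bound in \cite{LP} is $h^{3,0}\ge h^{2,0}-2$, so one gains a factor of roughly $q/9$.

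Let us say something about earlier work. The inequalities of \cite{LP} were extended by Lombardi \cite{Lo} and Gonz\'alez-Alonso \cite{GA}, and the borderline case for surfaces with $q\ge6$ was recently settled by Du and Ling \cite{DL}. For forms of higher degree, Chen and Jiang \cite{CJ} bound the canonical volume from below linearly in $h^{k,0}$. Schreieder \cite{Sc} shows that the Hodge numbers below the middle row can be prescribed with great freedom when the $h^{p,p}$ are large enough. He also finds restrictions, different from Corollary \ref{D}(i), on threefolds and fourfolds with $h^{1,1}=1$.

Several of our tools are borrowed. The infimum in Theorem \ref{A} is modelled on the volume functions for curve classes of Lehmann and Xiao \cite{LX}. Its proof adapts the orthogonality argument of \cite{BDPP}, uses a norm on divisor classes of the kind studied by Dang and Favre \cite{DF}, and relies on Witt Nystr\"om's Morse inequality \cite{WN}. The use of Yau's theorem in Proposition \ref{product} follows Xiao \cite{Xi} and Popovici \cite{Po}. The linear algebra in \S2 is that of non-commutative rank \cite{FR} and of Gurvits's capacity \cite{Gu}. We do not know whether Theorem \ref{B} has an analogue for forms of degree at least three, and we do not classify the foliations in Theorem \ref{C}(iii).

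The paper is arranged as follows. Theorem \ref{A} is proved in \S1. In \S2 we compare the Bergman kernels of $2$-forms and $4$-forms and deduce Theorem \ref{B}. Theorem \ref{C} and Corollary \ref{D} occupy \S3.

\section{Proof of Theorem \ref{A}}

In this section $X$ is a smooth projective fourfold, and $H^{1,1}(Y)$ stands for $H^{1,1}(Y,\RR)$. If $Y'\to Y$ is a morphism of models and $D\in H^{1,1}(Y')$, we write $D_Y$ for the push-forward of $D$. Thus $D-D_Y$ is a real combination of exceptional divisors. The notation $D\le D'$ means that $D'-D$ is pseudoeffective.

We use three standard facts freely.
\begin{itemize}
\item If $\beta$ is a closed positive $(2,2)$-form, $M$ is nef and $D\ge0$, then $\beta\cdot M\cdot D\ge0$.
\item If $M_1,\dots,M_4\le G$ are all nef, then $M_1M_2M_3M_4\le G^4$.
\item For nef classes $A$ and $B$ the sequence $A^iB^{4-i}$ is log-concave (Khovanskii--Teissier). Hence $(A^4)^{1/4}$ is concave on the nef cone.
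\end{itemize}

\subsection*{Three lemmas}
A K\"ahler class $H$ on a model $Y$ defines a Euclidean norm on $H^{1,1}(Y)$ by
\[
\|D\|_H^2\ =\ \frac{2(H^3\cdot D)^2}{H^4}-H^2\cdot D^2 .
\]
If $D$ is nef, then $\|D\|_H^2\le 2(H^3\cdot D)^2/H^4$.

\begin{lemma}\label{norm}
Let $\beta$ be a smooth closed real $(2,2)$-form on $Y$.
\begin{enumerate}
\item[(i).] If $|\beta|_\omega\le M$ everywhere for some K\"ahler form $\omega\in H$, then
\[
|\beta\cdot D\cdot D'|\ \le\ c_0M\,\|D\|_H\|D'\|_H ,
\]
where $c_0$ is an absolute constant.
\item[(ii).] If $|\beta\cdot H\cdot D|\le\varepsilon\|D\|_H$ whenever $H^3\cdot D=0$, then
\[
\beta^2\ \ge\ \frac{(\beta\cdot H^2)^2}{H^4}-\varepsilon^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The $\omega$-harmonic representative $\psi$ of $D$ is a constant multiple of $\omega$ plus a primitive form. Hence $\|D\|^2_H$ and $\int|\psi|_\omega^2\,\omega^4$ are comparable up to absolute constants. Now apply the Cauchy--Schwarz inequality.

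(ii). Write $[\beta]=aH^2+HD+\beta_0$ with $D$ and $\beta_0$ primitive. Then $\|D\|_H^2=-\beta\cdot H\cdot D$, so $\|D\|_H\le\varepsilon$. Moreover $\beta^2=a^2H^4-\|D\|_H^2+\beta_0^2$, and $\beta_0^2\ge0$ by the Hodge--Riemann relations.
\end{proof}

The next lemma controls exceptional classes.

\begin{lemma}\label{exc}
Let $Y'\to Y$ be a morphism of models, and let $U$ be a real combination of its exceptional divisors.
\begin{enumerate}
\item[(i).] If $\beta$ is a closed positive $(2,2)$-form on $Y$, then $\beta\cdot U^2\le0$.
\item[(ii).] Let $B$ be a K\"ahler class on $Y'$. Then $N=B_Y-B$ is effective. If $G$ and $G-B_Y$ are K\"ahler classes on $Y$, then
\[
(B^3\cdot U)^2\ \le\ (B^3\cdot N)\,\big(-(B^2+BG+G^2)\cdot U^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_i$ be the exceptional prime divisors, let $B$ be any K\"ahler class on $Y'$, and write $B_Y-B=N=\sum n_iE_i$ and $U=\sum a_iE_i$. The divisor $N$ is negative on every contracted curve. By the negativity lemma \cite[Lemma 3.39]{KM} it is effective, and since contracted curves cover each $E_i$, all $n_i$ are positive.

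For a closed positive $(2,2)$-form $\beta$ on $Y'$ we have $\beta E_iE_j\ge0$ when $i\ne j$. Therefore
\begin{align*}
-\beta\cdot U^2\ &=\ -\sum_i\frac{a_i^2}{n_i}\,\beta NE_i+\sum_{i<j}n_in_j\Big(\frac{a_i}{n_i}-\frac{a_j}{n_j}\Big)^2\beta E_iE_j\\
&\ge\ \sum_i\frac{a_i^2}{n_i}\,\beta\,(B-B_Y)\,E_i .
\end{align*}
If $\beta$ comes from $Y$, then $\beta B_YE_i=0$, and (i) follows. For (ii), take a positive form $\beta$ representing $B^2+BG+G^2$. Then
\[
\beta(B-B_Y)E_i\ \ge\ \beta(B-G)E_i\ =\ (B^3-G^3)E_i\ =\ B^3E_i ,
\]
and we conclude by applying Cauchy--Schwarz to $B^3\cdot U=\sum a_i\,B^3E_i$.
\end{proof}

We also need to move a K\"ahler class in an arbitrary direction, at the cost of changing the model. The volume of a big class $\xi$ is the supremum of $B^4$ over the K\"ahler classes $B\le\xi$ on higher models, and other classes have volume zero. Witt Nystr\"om \cite[Theorem B]{WN} proves that any two nef $(1,1)$-classes on a projective fourfold satisfy
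\begin{equation}\label{morse}
\vol(M-M')\ \ge\ M^4-4M^3\cdot M'.
\end{equation}

\begin{lemma}\label{move}
Let $G,e\in H^{1,1}(Y)$ be such that $G\pm e$ are K\"ahler. Let $B\le G$ be a K\"ahler class on a model over $Y$, with $B^4=1$. There are constants $t_0,K>0$, depending only on $G^4$, such that for $0<t<t_0$ some model carries a K\"ahler class $B'$ with
\[
B'\le B+te\qquad\text{and}\qquad B'^{\,4}\ \ge\ 1+4t\,B^3\cdot e-Kt^2\ >\ 0 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{morse} to $M=B+t(G+e)$ and $M'=tG$, and expand in $t$. All the intersection numbers of $B$, $G+e$ and $G$ lie between $0$ and $16\,G^4$.
\end{proof}

\subsection*{Almost critical K\"ahler classes}
Fix a K\"ahler form $\omega_0$ on $X$ whose class $h$ satisfies $h^4=1$. The heart of the argument is the following.

\begin{proposition}\label{critical}
Let $\alpha$ be a smooth closed $(2,2)$-form on $X$ such that $\alpha-\kappa\omega_0^2$ is positive for some $\kappa>0$. Then for every $\varepsilon>0$ there is a K\"ahler class $H$ on a model of $X$ such that
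\[
|\alpha\cdot H\cdot D|\ \le\ \varepsilon\,\|D\|_H
\]
for all $(1,1)$-classes $D$ on that model with $H^3\cdot D=0$.
\end{proposition}

\noindent Theorem \ref{A} follows at once. Indeed, by Lemma \ref{norm}(ii) the proposition gives the theorem for $\alpha+\kappa\omega_0^2$. The infimum for this form is at least that for $\alpha$, and we let $\kappa\to0$.

To motivate the proof, suppose that $\alpha\cdot(A+\delta h)^2$ attained its minimum among K\"ahler classes with $A^4=1$. Then $H=A+\delta h$ would satisfy $\alpha H=cA^3$ for a constant $c$, and $A^3$ is close to $H^3$. We only have an approximate minimizer $A$, and we correct it by solving a linearized problem. The summand $\delta h$ keeps $\alpha$ pointwise bounded with respect to $H$, which allows us to absorb the errors.

\begin{proof}[Proof of Proposition \ref{critical}]
There are two parameters $\delta,\eta\in(0,1]$, and $\eta$ will be chosen small in terms of $\delta$. The letter $C$ denotes constants depending only on $X,\omega_0,\alpha,\kappa$, while $C_\delta$ may also depend on $\delta$. Neither depends on $\eta$ or on any model.

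Write $|\cdot|$ and $\langle\ ,\ \rangle$ for the norm $\|\cdot\|_h$ on $H^{1,1}(X)$ and its inner product. For a class $U$ on any model, set
\[
\|U\|_0^2\ =\ 2(h^3\cdot U)^2-h^2\cdot U^2\ =\ |U_X|^2-h^2\cdot(U-U_X)^2 .
\]
Lemma \ref{exc}(i), applied to $\omega_0^2$ and to $\alpha-\kappa\omega_0^2$, gives a constant $C_1>0$ with
\begin{equation}\label{concave}
|U_X|\le\|U\|_0\qquad\text{and}\qquad\alpha\cdot U^2\ \le\ C_1|U_X|^2-\kappa\|U\|_0^2 .
\end{equation}
Next apply Lemma \ref{norm}(i) to the metric $\omega_0+s\omega'$, where $\omega'$ is any K\"ahler form on the model, and let $s\to0$. This gives
\begin{equation}\label{bilinear}
|\alpha\cdot U\cdot D|\ \le\ C\,\|U\|_0\|D\|_0 .
\end{equation}

\noindent\emph{Step 1: the linearized problem.}
Let $\KK$ be the set of K\"ahler classes $A$ on models with $A^4\ge1$, and put
\[
F(A)=\alpha\cdot(A+\delta h)^2,\qquad m=\inf_{\KK}F\ \le\ F(h)\ \le\ C .
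\]
Fix $A\in\KK$, on a model $Y$, with $F(A)\le m+\eta$. Then $h^2A^2\le C$. Since $h^4=1$ and $A^4\ge1$, log-concavity gives $h^3A\le (h^2A^2)^{3/2}\le C$. So the pseudoeffective class $A_X$ is bounded, and
\begin{equation}\label{Abound}
A\ \le\ A_X\ \le\ Ch .
\end{equation}

Let $\Gamma=2\alpha\cdot(A+\delta h)$ be the differential of $F$ at $A$. Note that $\Gamma\cdot\xi\ge2\kappa\delta\,h^3\cdot\xi$ for every pseudoeffective $\xi$. For a class $B$ on a model over $Y$ define
\[
\Phi(B)\ =\ (\Gamma+\eta A^3)\cdot B+\tau\,|B_X-A_X|^2 ,
\]
where $\tau>0$ is chosen as follows. Whatever its value, $\Phi(A)\le C$. Hence there is a constant $C_2$ such that every pseudoeffective $B$ with $\Phi(B)\le\Phi(A)+1$ has $h^3B\le C_2/\delta$. Let $P$ be the compact convex set of pseudoeffective classes $\xi\in H^{1,1}(X)$ with $h^3\xi\le2C_2/\delta$. Choose $\tau\le C_1$, depending only on $\delta$, so that
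\begin{equation}\label{tau}
2\tau\,|\langle\xi'-\xi'',\xi\rangle|\ \le\ \kappa\delta\,h^3\cdot\xi
\qquad\text{for all }\xi',\xi''\in P\text{ and all }\xi\ge0 .
\end{equation}
Then $\Phi$ is monotone, in the sense that
\begin{equation}\label{monotone}
B'\le B\ \text{ and }\ B'_X,B_X\in P\qquad\Longrightarrow\qquad\Phi(B')\le\Phi(B).
\end{equation}

Let $B_j\in\KK$, on models $Y_j$ over $Y$, be a minimizing sequence for $\Phi$. We may assume that $\Phi(B_j)\le\Phi(A)+\eta$, and by \eqref{monotone} that $B_j^4=1$.

\noindent\emph{Step 2: the classes $B_j$ are close to $A$.}
Put $U=B_j-A$. The inequality $\Phi(B_j)\le\Phi(A)+\eta$ gives
\[
\Gamma\cdot U\ \le\ \eta+\eta A^4-\tau|U_X|^2\ \le\ C\eta-\tau|U_X|^2 .
\]
For $0<t\le1$ the class $A+tU$ lies in $\KK$, by concavity. Using \eqref{concave} we find
\begin{align*}
m\ \le\ F(A+tU)\ &=\ F(A)+t\,\Gamma\cdot U+t^2\,\alpha\cdot U^2\\
&\le\ m+C\eta+(C_1t^2-\tau t)|U_X|^2-\kappa t^2\|U\|_0^2 .
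\end{align*}
The choice $t=\tau/C_1$ yields
\begin{equation}\label{close}
\|B_j-A\|_0\ \le\ C_\delta\sqrt\eta .
\end{equation}
From now on $\eta$ is so small that the right side is at most $1$. Then $(B_j)_X$ is bounded independently of $\delta$, and $B_j\le Ch$.

\noindent\emph{Step 3: the Euler--Lagrange equation.}
The classes $(B_j)_Y$ are pseudoeffective and $A^3\cdot B_j\le C$, so they are bounded in $H^{1,1}(Y)$. Fix a K\"ahler class $G$ on $Y$ such that every $G-(B_j)_Y$ is K\"ahler. Then $B_j\le G$. The push-forwards of $B_j^3$ to $Y$ are classes of positive currents, of degree $B_j^3\cdot G\le G^4$, so they are bounded as well. Passing to a subsequence, we may assume that
\[
(B_j)_Y\longrightarrow b\in H^{1,1}(Y),\qquad (B_j^3)_Y\longrightarrow\Theta\in H^{3,3}(Y,\RR).
\]

Since $\Phi(B)=\Phi(B_Y)$, we can regard $\Phi$ as a polynomial on $H^{1,1}(Y)$, and its infimum over $\KK$ is $\Phi(b)$. Its differential at $b$ is
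\begin{equation}\label{Lambda}
\Lambda(e)\ =\ (\Gamma+\eta A^3)\cdot e+2\tau\langle b_X-A_X,e_X\rangle .
\end{equation}
Put $c=\Lambda(b)$. By \eqref{tau} we have $\eta\,A^3\cdot b\le c\le2\Phi(b)$. As $A^3\cdot B_j\ge1$, this gives $0<c\le C$.

Let $e\in H^{1,1}(Y)$ be such that $G\pm e$ are K\"ahler, and let $t>0$ be small. Lemma \ref{move} provides $B_j'\le B_j+te$ with $\lambda_jB'_j\in\KK$, where
\[
\lambda_j=(1+4t\,B_j^3\cdot e-Kt^2)^{-1/4}.
\]
For $t$ small, independently of $j$, the push-forwards to $X$ of $\lambda_jB_j'$ and $\lambda_j(B_j+te)$ lie in $P$. Thus \eqref{monotone} gives
\[
\Phi(b)\ \le\ \Phi(\lambda_jB_j')\ \le\ \Phi\big(\lambda_j(B_j+te)\big).
\]
Letting $j\to\infty$ we obtain $\Phi(b)\le\Phi(\lambda(b+te))$ with $\lambda=1-t\,\Theta\cdot e+O(t^2)$. Hence $\Lambda(e)\ge c\,\Theta\cdot e$. The same holds for $-e$, so
\begin{equation}\label{EL}
\Lambda(e)=c\,\Theta\cdot e\qquad\text{for all }e\in H^{1,1}(Y).
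\end{equation}
Taking $e=b$ shows that $\Theta\cdot b=1$. Since $B_j^4=1$, this says that
\begin{equation}\label{orth}
B_j^3\cdot\big((B_j)_Y-B_j\big)\longrightarrow0 .
\end{equation}

\noindent\emph{Step 4: conclusion.}
Write $B=B_j$, and consider on $Y_j$ the K\"ahler class
\[
H\ =\ (B+\delta h)+\delta(A+\delta h).
\]
We represent it by $\omega=\omega_B+\delta\omega_A+(\delta+\delta^2)\omega_0$, where $\omega_B\in B$ and $\omega_A\in A$ are K\"ahler forms on $Y_j$ and $Y$, with $\omega_A$ independent of $j$. Since $H^4\ge1$ and $A,B\le Ch$, the norms $\|h\|_H$ and $\|A\|_H$ are at most $C$. Also $H=(1+\delta)(A+\delta h)+(B-A)$, so that
\begin{equation}\label{split}
\alpha\cdot H\ =\ \tfrac{1+\delta}2\,\Gamma+\alpha\cdot(B-A).
\end{equation}

Let $D\in H^{1,1}(Y_j)$ satisfy $H^3\cdot D=0$ and $\|D\|_H=1$. The forms $\omega_0^2$ and $\omega_A^2$ have $\omega$-norm at most $C_\delta$. So Lemma \ref{norm}(i) gives
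\begin{equation}\label{Dbounds}
\|D\|_0\le C_\delta,\qquad|A^3\cdot D|\le C_\delta .
\end{equation}
As $\omega_B\le\omega$ and $\|H-B\|_H\le C\delta$, the same lemma gives
\begin{equation}\label{B3}
|B^3\cdot D|\ =\ \big|(H^2+HB+B^2)\cdot(H-B)\cdot D\big|\ \le\ C\delta .
\end{equation}

We claim that, for $\delta$ and $\eta$ fixed and $j\to\infty$,
\begin{equation}\label{claim}
B^3\cdot D\ =\ \Theta\cdot D_Y+o(1),\qquad\text{uniformly in }D .
\end{equation}
In this paragraph ``bounded'' means independently of $j$ and $D$. A fixed $e\in H^{1,1}(Y)$ is a difference of K\"ahler classes, so $\|e\|_H$ is bounded. Hence $A^2\cdot e\cdot D_Y=A^2\cdot e\cdot D$ is bounded, by Lemma \ref{norm}(i). By hard Lefschetz on $Y$, the class $D_Y$ is bounded. It follows that $B^3\cdot D_Y=\Theta\cdot D_Y+o(1)$, and that the exceptional class $D'=D-D_Y$ has bounded norm $\|D'\|_H$. A fixed K\"ahler form in $G$ is at most a fixed multiple of $\omega_A$, and hence of $\omega$. So $(B^2+BG+G^2)\cdot D'^{\,2}$ is bounded, again by Lemma \ref{norm}(i). Now Lemma \ref{exc}(ii) and \eqref{orth} show that $B^3\cdot D'=o(1)$. This proves \eqref{claim}.

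By \eqref{Lambda} and \eqref{EL},
\[
\Gamma\cdot D\ =\ \Gamma\cdot D_Y\ =\ c\,\Theta\cdot D_Y-\eta\,A^3\cdot D-2\tau\langle b_X-A_X,D_X\rangle .
\]
The first term on the right has absolute value at most $C\delta+o(1)$, by \eqref{B3} and \eqref{claim}. The other two are bounded by $C_\delta\sqrt\eta$, by \eqref{concave}, \eqref{close} and \eqref{Dbounds}. Likewise \eqref{bilinear} gives $|\alpha\cdot(B-A)\cdot D|\le C_\delta\sqrt\eta$. Substituting in \eqref{split}, we arrive at
\[
|\alpha\cdot H\cdot D|\ \le\ C\delta+C_\delta\sqrt\eta+o(1).
\]
It remains to choose $\delta$, then $\eta$, and then $j$.
\end{proof}

\section{Bergman kernels and products of two-forms}

In this section we prove Theorem \ref{B}. We first bound $\dim(V\wedge V)$ from below by an intersection number, and then estimate that number by means of Theorem \ref{A}.

\subsection*{Comparison of Bergman kernels}
Let $Y$ be a smooth projective fourfold, and let $H$ be a K\"ahler class with $H^4=24$. For holomorphic forms $\sigma$ and $\xi$ of degrees two and four, put
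\[
\|\sigma\|^2=\tfrac12\,(\sigma\wedge\overline\sigma)\cdot H^2,\qquad\|\xi\|^2=\int_Y\xi\wedge\overline\xi .
\]
These are the $L^2$ norms for \emph{every} K\"ahler form $\omega\in H$. To be precise, suppose $\omega=i\sum dz_k\wedge d\overline z_k$ at a point, declare the forms $dz_I$ orthonormal there, and let $dV=\omega^4/24$. Then
\[
\tfrac12\,\sigma\wedge\overline\sigma\wedge\omega^2=|\sigma|^2dV,\qquad\xi\wedge\overline\xi=|\xi|^2dV,\qquad|\sigma\wedge\sigma'|\le|\sigma|\,|\sigma'| .
\]
The freedom to choose $\omega$ turns the last inequality into a global one.

\begin{proposition}\label{product}
For all $\sigma,\sigma'\in H^0(Y,\Omega^2_Y)$ one has $\|\sigma\wedge\sigma'\|\le\|\sigma\|\,\|\sigma'\|$.
\end{proposition}

\begin{proof}
By Yau's theorem \cite{Ya}, every smooth positive volume form of total mass one equals $\omega^4/24$ for some K\"ahler form $\omega\in H$. Put $\xi=\sigma\wedge\sigma'$, fix one such volume form $dV_0$ and a number $\varepsilon>0$, and choose $\omega$ with
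\[
dV=\frac{\xi\wedge\overline\xi+\varepsilon\,dV_0}{\|\xi\|^2+\varepsilon}.
\]
Then $|\xi|^2\le\|\xi\|^2+\varepsilon$ everywhere. Consequently
\[
\|\xi\|^2\ \le\ (\|\xi\|^2+\varepsilon)^{1/2}\int_Y|\sigma|\,|\sigma'|\,dV\ \le\ (\|\xi\|^2+\varepsilon)^{1/2}\,\|\sigma\|\,\|\sigma'\| ,
\]
and we let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{bergman}
Let $\sigma_1,\dots,\sigma_v$ be an orthonormal basis of a subspace $V\subseteq H^0(Y,\Omega_Y^2)$, and put $\beta=\sum\sigma_i\wedge\overline\sigma_i$. Then
\[
\beta^2\ \le\ 6\dim(V\wedge V).
\]
\end{proposition}

\begin{proof}
Fix $\omega\in H$ and $y\in Y$. The matrix $\big((\sigma_i\wedge\sigma_j)(y)\big)$ has rank at most $6$, the rank of $\Omega^2_Y$. Considering its largest singular value, we find unit vectors $\sigma,\sigma'\in V$ with
\[
\sum_{i,j}|\sigma_i\wedge\sigma_j|^2(y)\ \le\ 6\,|\sigma\wedge\sigma'|^2(y).
\]
Let $\{\xi_k\}$ be an orthonormal basis of $V\wedge V$. Proposition \ref{product} gives $\|\sigma\wedge\sigma'\|\le1$, so $|\sigma\wedge\sigma'|^2(y)\le\sum|\xi_k|^2(y)$. Thus $\beta\wedge\beta\le6\sum\xi_k\wedge\overline\xi_k$ at every point, and the assertion follows by integration.
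\end{proof}

\subsection*{Semistable spaces of forms}
Call $V$ \emph{semistable} if $\dim V'+\dim V''\le\dim V$ for all subspaces $V',V''\subseteq V$ with $V'\wedge V''=0$.

\begin{proposition}\label{semistable}
Let $X$ be a smooth projective fourfold, and let $V\subseteq H^0(X,\Omega_X^2)$ be semistable of dimension $v>0$. Then $\dim(V\wedge V)\ge v^2/36$.
\end{proposition}

\begin{proof}
Fix a basis of $V$, and call another basis \emph{unimodular} if its determinant with respect to this one has absolute value one. Set
\[
\gamma\ =\ \inf\Big\{\sum_{i,j}\|e_i\wedge e_j\|^2\ :\ e_1,\dots,e_v\text{ unimodular}\Big\}.
\]

We first check that $\gamma>0$. Otherwise the $\mathrm{SL}(V)$-orbit of the product map $V\otimes V\to H^0(X,\Omega^4_X)$ has zero in its closure. By the Hilbert--Mumford criterion \cite{MFK}, zero is then reached along a one-parameter subgroup. So there are a basis $e_i$ and integers $w_1\ge\dots\ge w_v$ with sum zero, such that $e_i\wedge e_j=0$ whenever $w_i+w_j\le0$. For some $i$ we have $w_i+w_{v+1-i}\le0$. The subspaces $\langle e_i,\dots,e_v\rangle$ and $\langle e_{v+1-i},\dots,e_v\rangle$ then annihilate each other, and their dimensions add up to $v+1$. This contradicts semistability.

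Given $\varepsilon>0$, choose a unimodular basis $e_i$ such that $\alpha=\sum e_i\wedge\overline e_i$ satisfies
\[
\alpha^2=\sum_{i,j}\|e_i\wedge e_j\|^2<(1+\varepsilon)\gamma .
\]
By Theorem \ref{A}, some model $Y$ carries a K\"ahler class $H$ with $H^4=24$ and $(\alpha\cdot H^2)^2\le24(1+\varepsilon)\gamma$. Pull $V$ back to $Y$, and consider the Gram matrix of the $e_i$ for the norm defined by $H$. Its trace is $\frac12\alpha\cdot H^2$. If $g^v$ is its determinant, with $g>0$, then the inequality of arithmetic and geometric means gives
\[
g^2\ \le\ \frac{6(1+\varepsilon)\gamma}{v^2}.
\]

Now take $\sigma_i$ and $\beta$ as in Proposition \ref{bergman}. The basis $\sqrt g\,\sigma_i$ is unimodular, so $g^2\beta^2\ge\gamma$. Therefore
\[
6\dim(V\wedge V)\ \ge\ \beta^2\ \ge\ \frac{v^2}{6(1+\varepsilon)},
\]
and we let $\varepsilon\to0$.
\end{proof}

The general case reduces to this one by linear algebra. For subspaces $V_1,V_2\subseteq V$, define
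\[
\rho(V_1,V_2)=\min\big\{\codim_{V_1}P+\codim_{V_2}Q\ :\ P\subseteq V_1,\ Q\subseteq V_2,\ P\wedge Q=0\big\}.
\]

\begin{lemma}\label{reduction}
$V$ contains a semistable subspace of dimension at least $\rho(V,V)$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(V,V)$. If $(P,Q)$ and $(P',Q')$ are annihilating pairs, then so are
\begin{equation}\label{lattice}
(P\cap P',\,Q+Q')\qquad\text{and}\qquad(P+P',\,Q\cap Q'),
\end{equation}
and the sum of the four dimensions is unchanged.

Let $V_0\subseteq V$ be minimal with $\rho(V_0,V)\ge\rho$. By \eqref{lattice}, among the pairs computing $\rho(V_0,V)$ there is one whose first member $P_0$ is contained in all the other first members. Suppose $P_0\ne0$, and let $V_1\subset V_0$ be a hyperplane not containing it. No annihilating pair for $(V_1,V)$ computes $\rho(V_0,V)$. Hence $\rho(V_1,V)\ge\rho(V_0,V)$, contrary to minimality. So $P_0=0$, and $\dim V_0=\rho(V_0,V)\ge\rho$.

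Now apply \eqref{lattice} to pairs computing $\rho(V_0,V_0)$ and $\rho(V,V)$. We get
\[
\rho(V_0,V_0)+\rho\ \ge\ \rho(V_0,V)+\rho(V,V_0)\ =\ 2\dim V_0 .
\]
Thus $\rho(V_0,V_0)\ge\dim V_0$, which says that $V_0$ is semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\dim X\le3$, take $V'=V''=V$. If $\dim X>4$, restrict to a smooth fourfold cut out by very ample divisors. By the Lefschetz theorem, restriction is injective on holomorphic forms of degrees two and four. So we may assume $\dim X=4$.

Lemma \ref{reduction} and Proposition \ref{semistable} give $r\ge\rho(V,V)^2/36$. Let $(P,Q)$ compute $\rho(V,V)$. As the product of $2$-forms is commutative, $V'=P\cap Q$ and $V''=P+Q$ have the required properties.
\end{proof}

\begin{example}[Products of curves]
Let $C$ be a curve of genus $g\ge1$, let $X=C^4$, and let $V=H^0(X,\Omega^2_X)$. Then $\dim V=6g^2$, and $V\wedge V=H^0(C,\omega_C)^{\otimes4}$ has dimension $g^4$. A general linear form $\ell$ on this tensor power is a perfect pairing for each of the three ways of dividing the factors into two pairs. So $\ell(\sigma\wedge\sigma')$ is non-degenerate on $V$, and $V$ is semistable. Equality therefore holds in both assertions of Theorem \ref{B}. The products $C^4\times\PP^{n-4}$ show that the theorem is sharp in every dimension $n\ge4$.
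\end{example}

\begin{example}[Hilbert squares]
Let $S$ be a simply connected surface with $p_g=p$. Its Hilbert square is simply connected, has no non-zero $2$-form of square zero, and satisfies $h^{2,0}=p$ and $h^{4,0}=\binom{p+1}2$. So the quadratic order of growth is optimal in this setting too.
\end{example}

\section{Fibrations, foliations, and Hodge numbers}

We now describe spaces of $2$-forms whose products vanish, and derive the remaining statements of the Introduction.

\subsection*{Spaces of forms with zero product}
Let $\dim X\ge4$, and let $W\subseteq H^0(X,\Omega_X^2)$ satisfy $W\wedge W=0$ and $\dim W\ge4$. Denote by $\EE\subseteq\Omega_X^2$ the subsheaf generated by $W$, and by $e$ its rank. Holomorphic forms are closed, so the common kernel of the forms in $W$ is a foliation $\FF\subseteq T_X$. Let $U\subseteq\Omega^1_X$ be its saturated conormal sheaf.

At a general point $x$, the fibre $\EE_x$ is a linear space of decomposable $2$-forms. By the classical description of linear spaces on the Grassmannian of planes, either $\EE_x=\Lambda^2U_x$ with $\dim U_x=3$, or $\EE_x=\lambda\wedge U_x$ for some $\lambda\in U_x$, with $\dim U_x=e+1$. In the second case $\lambda$ is unique up to scalars once $e\ge2$, and then it spans a saturated invertible subsheaf $M\subseteq\Omega_X^1$.

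\begin{lemma}\label{isotropic}
In this situation the following hold.
\begin{enumerate}
\item[(i).] If $\codim\FF\ge4$, then $M$ defines a foliation of codimension one, and $c_1(M)\cup[\sigma]=0$ for all $\sigma\in W$.
\item[(ii).] If $\codim\FF\le3$, choose $\sigma_1,\dots,\sigma_e\in W$ generating $\EE$ generically, and write each $\sigma\in W$ as $\sum f_i\sigma_i$. The rational functions $f_i$ that arise are constant along $\FF$, and not all of them are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Write $\sigma=\lambda\wedge\theta$ near a general point. From $d\sigma=0$ we get $\lambda\wedge d\lambda\wedge\theta=0$. Since $e\ge3$, the $2$-form $d\lambda$ modulo $\lambda$ is divisible by three independent $1$-forms. So it vanishes, and $M$ is integrable.

On the complement $X^\circ$ of a subset of codimension at least two, the foliation is given by local submersions $z_a$. Here $dz_a=g_{ab}\,dz_b$, where $g_{ab}$ is a function of $z_b$. Thus $d\log g_{ab}\wedge\sigma=0$, and $c_1(M)\cup[\sigma]$ vanishes in $H^1(X^\circ,\Omega^3)$. But $H^1(X,\Omega^3)$ injects into this group, by the extension theorem for cohomology across subsets of codimension at least two \cite{Sch}.

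(ii). Differentiation gives $\sum df_i\wedge\sigma_i=0$. Contracting with a vector field $u$ tangent to $\FF$, we find $\sum(uf_i)\sigma_i=0$, so $uf_i=0$. Some $f_i$ is non-constant because $e\le3<\dim W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{B} gives a subspace $W$ of codimension at most $6\sqrt{h^{4,0}}$ with $W\wedge W=0$, and $\dim W\ge4$ by hypothesis. If $\codim\FF\ge4$, then (iii) holds by Lemma \ref{isotropic}(i).

Suppose $\codim\FF\le3$. The algebraic closure in $\CC(X)$ of the field generated by the $f_i$ defines a dominant rational map $X\dashrightarrow Z$ with irreducible general fibre. We take $Z$ smooth and projective, and after blowing up $X$ we may assume that the map is a morphism. Its fibres contain the leaves of $\FF$, and $1\le\dim Z\le\codim\FF$.

If $\dim Z=\codim\FF$, then the forms in $W$ are closed and are killed by vertical vectors, so they descend to an open subset of $Z$. They extend holomorphically to $Z$, as one sees by multiplying by a power of a K\"ahler form and integrating over the fibres. This is (i).

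If $\dim Z=\codim\FF-1$, then $\FF$ has codimension one in the general fibre, so $W$ restricts to zero on it. This gives (ii) when $Z$ is a surface, and (iii) when $Z$ is a curve.

In the remaining case $Z$ is a curve and $\codim\FF=3$. The $f_i$ are constant on a general fibre, so the restriction of $W$ to it has dimension at most three. The kernel of restriction is the same for all smooth fibres, because a holomorphic form vanishes if and only if its cohomology class does. Replacing $W$ by this kernel, we obtain (iii).
\end{proof}

\begin{example}[Transcendental foliations]\label{ex.foliation}
Let $\zeta$ be a primitive cube root of unity. Let $A$ be very general among polarized abelian varieties of dimension $m+1\ge6$ with an automorphism of order three acting on $1$-forms with eigenvalues $\zeta,\zeta^2,\dots,\zeta^2$. Then $A$ is simple and has Picard number one. Let $X\subset A/\mu_3$ be a general complete intersection of very ample divisors, of dimension five. It is smooth, has Picard number one, and satisfies $h^{2,0}=m$ and $h^{4,0}=0$. All of its $2$-forms are divisible by the eigenform with eigenvalue $\zeta$, which defines a foliation without algebraic leaves. In particular the hypothesis on the fundamental group in Corollary \ref{D}(ii) cannot be dropped.
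\end{example}

\subsection*{Inequalities among Hodge numbers}

\begin{proof}[Proof of Corollary \ref{D}]
(i). Let $Y\subseteq X$ be a smooth fourfold cut out by very ample divisors, and let $H$ be a K\"ahler class on it. Then $h^{1,1}(Y)=1$, so $Y$ has no non-zero primitive $(1,1)$-class. Let $\sigma$ be a non-zero holomorphic $2$-form on $X$. Its restriction to $Y$ is non-zero, and Lemma \ref{norm}(ii) with $\varepsilon=0$ gives
\[
\int_Y\sigma^2\wedge\overline\sigma^2\ \ge\ \frac{\big((\sigma\wedge\overline\sigma)\cdot H^2\big)^2}{H^4}\ >\ 0 .
\]
Thus $V'=0$ in Theorem \ref{B}, and the inequality follows.

(ii). By Theorem \ref{B}, it suffices to exclude a subspace $W$ with $W\wedge W=0$ and $\dim W\ge4$. We keep the notation introduced above.

If $\codim\FF\ge4$, then Lemma \ref{isotropic}(i) and hard Lefschetz show that neither $M$ nor $M^{-1}$ is ample. So $M$ is numerically trivial, and it becomes trivial on the universal cover of $X$. This cover is a simply connected projective variety with a non-zero holomorphic $1$-form, which is impossible.

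If $\codim\FF\le3$, then by Cramer's rule the $f_i$ are ratios of sections of the line bundle $\det\EE$. So $\det\EE$ has two independent sections, and is ample. It embeds in $\det U$, in $M\otimes\det U$, or in $(\det U)^{\otimes2}$, according as $e=1$, $2$ or $3$. Hence $M$ or $\det U$ is an ample invertible subsheaf of $\Omega^k_X$, for some $k\le3$. But by Bogomolov's theorem \cite{Bo}, an invertible subsheaf of $\Omega_X^k$ has Iitaka dimension at most $k$. This contradicts $\dim X\ge4$.

(iii). The threefold $X$ has maximal Albanese dimension, so $q\ge3$. We use two known facts. First, \cite[Theorem A]{LP} says that the derivative complex on $\PP(H^1(X,\mathcal O_X))$ is a resolution of a vector bundle. After conjugation this implies that if $\theta\ne0$ is a holomorphic $1$-form and $\sigma$ is a holomorphic $2$-form with $\theta\wedge\sigma=0$, then $\sigma\in\theta\wedge H^0(X,\Omega_X^1)$. Second, any three independent $1$-forms on $X$ have non-zero product \cite{Ca}.

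For a non-zero subspace $S'\subseteq H^0(X,\Omega^2_X)$, let $\Ann S'$ be the space of $1$-forms that kill it. The two facts show that $\dim\Ann S'\le2$. They also show that $\dim S'=1$ if $\dim\Ann S'=2$, and that $\dim S'\le q-1$ if $\dim\Ann S'=1$.

Put $g=\lfloor h^{2,0}/q\rfloor$, which we may assume positive. Choose a subspace $S\subseteq H^0(X,\Omega_X^2)$ of dimension $qg$. By the previous paragraph,
\begin{equation}\label{hall}
\dim S'+g\dim\Ann S'\ \le\ qg\qquad\text{for every subspace }S'\subseteq S .
\end{equation}
Let $C$ be a curve of genus $g$, and consider on $X\times C$ the space of $2$-forms
\[
V=S\oplus T,\qquad T=H^0(X,\Omega_X^1)\otimes H^0(C,\omega_C).
\]
It has dimension $2qg$, and $S\wedge S=T\wedge T=0$.

We claim that $V$ is semistable. Suppose $V'\wedge V''=0$. This condition is preserved when $T$ is scaled by $t\in\CC^*$. Letting $t\to0$, we may therefore assume that $V'=S'\oplus T'$ and $V''=S''\oplus T''$. Then $T''\subseteq\Ann S'\otimes H^0(C,\omega_C)$, and similarly for $T'$. So \eqref{hall} gives $\dim V'+\dim V''\le2qg$, as claimed. Theorem \ref{B} now yields
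\[
g\,h^{3,0}(X)\ =\ h^{4,0}(X\times C)\ \ge\ \frac{(2qg)^2}{36},
\]
which is the stated inequality.
\end{proof}

\end{document}
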